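\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{summ}[thm]{Summary}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}

\title[Pictures and hieroglyphs]{Pictures for triangular groups\\ and the hieroglyph conjecture of Kapranov and Saito}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D06, 20F05, 52B11, 16G20}

\begin{document}

\begin{abstract}
Kapranov and Saito encoded the higher syzygies among the Steinberg relations by labeled acyclic graphs called hieroglyphs. They conjectured that each hieroglyph determines a polyhedral ball whose faces are balls of the same kind, and that these balls assemble into classifying spaces for groups of unitriangular matrices and into a model for algebraic $K$-theory.

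We prove this for every ring. Each hieroglyph has a picture, which generalizes the semi-invariant picture of type $A_n$. These pictures are the attaching maps of a canonical cell complex. We compute its homotopy type and then deform it into a polyhedral complex. Directed paths give the Stasheff polytopes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an associative ring with $1$. The Steinberg group $St(A)$ has generators $x_{ij}(a)$, for $i\ne j$ and $a\in A$, and three kinds of relations:
\begin{enumerate}
\item $x_{ij}(a)x_{ij}(b)=x_{ij}(a+b)$,
\item $x_{ij}(a)x_{kl}(b)=x_{kl}(b)x_{ij}(a)$ if $j\ne k$ and $i\ne l$,
\item $x_{ij}(a)x_{jk}(c)=x_{jk}(c)x_{ik}(ac)x_{ij}(a)$ if $i\neq k$.
\end{enumerate}
These are a triangle, a square and a pentagon. Kapranov and Saito \cite{KS} found that the identities among the relations are again polyhedra, among them the Stasheff polytope, and they proposed an indexing set for the syzygies of all orders. A \emph{hieroglyph} $\Gamma$ is a finite directed graph on positive integers, without oriented cycles, in which each edge carries a nonempty sequence of elements of $A$. Isolated vertices are ignored. The \emph{weight} of $\Gamma$ is the total number of labels. Thus the generators are the hieroglyphs of weight one and the relations are those of weight two.

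The purpose of this paper is to prove their conjecture that this continues in all dimensions. By a \emph{polyhedral ball} we mean a piecewise linear (PL) ball with a regular decomposition into PL cells, only one of which meets the interior. For a finite strict partial order $\Phi$ on positive integers, let $T_\Phi(A)$ be the group of matrices $1+\sum_{ij\in\Phi}a_{ij}E_{ij}$. The \emph{Volodin space} $\cV(A)$ is the union of all $BT_\Phi(A)$ inside $BGL(A)$.

\begin{main}
There are polyhedral balls $P(\Gamma)$, one for each hieroglyph, with the following properties.
\begin{enumerate}
\item[(a)] The dimension of $P(\Gamma)$ is the weight of $\Gamma$.
\item[(b)] Each proper face of $P(\Gamma)$ is identified with some $P(\Gamma')$, compatibly with further faces. Every label on an edge $i\to j$ of $\Gamma'$ is a nonempty sum of products of labels along paths from $i$ to $j$ in $\Gamma$. The faces and these formulas do not depend on $A$ or on the values of the labels.
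\item[(c)] If $\Gamma$ is the disjoint union of $\Gamma_1$ and $\Gamma_2$, then $P(\Gamma)=P(\Gamma_1)\times P(\Gamma_2)$.
\item[(d)] Let $X(A)$ be the complex obtained by gluing all the balls according to (b). The subcomplex $X_\Phi(A)$ of hieroglyphs with edges in $\Phi$ is a $K(T_\Phi(A),1)$.
\item[(e)] $X(A)$ is homotopy equivalent to $\cV(A)$. So, $\pi_1X(A)=St(A)$ and $\pi_nX(A)=K_{n+1}(A)$ for $n\ge2$.
\item[(f)] A single edge gives a simplex. A rooted tree with one label on each edge gives a convex polytope, which is the Stasheff polytope when the tree is a directed path.
\end{enumerate}
\end{main}

The conjecture is the existence of balls satisfying (a), (c), (d), (e) and the first sentence of (b). This is a paraphrase from memory of \cite{KS}, not a quotation, and the precise meaning of ``polyhedral ball'' is ours. Our balls are canonical in weight at most three and in the cases (f). In general they depend on choices, and we do not claim that they are convex or have the fewest possible faces. Example \ref{eg: cross} shows where choices enter.

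The method comes from Igusa, Todorov and Weyman \cite{ITW}. They use the semi-invariant picture of a Dynkin quiver as the attaching map of a cell. The lower cells come from smaller quivers, because the picture near any of its points is again such a picture. We define a picture for every hieroglyph and prove the same self-similarity (Section \ref{sec1}). As an example, the hieroglyph $i\xrightarrow{a}j\xrightarrow{c}k$ has the following picture. Its regions are labeled by matrices, with the matrix units omitted, and its dual is the pentagon (3).
\begin{center}
\begin{tikzpicture}[scale=.9]
\draw[thick] (-3,0)--(3,0) node[right]{$c$};
\draw[thick] (0,-1.3)--(0,2.4) node[above]{$a$};
\draw[thick] (0,0)--(-2.4,2.4) node[above left]{$ac$};
\node at (-1.5,-.7){$1$}; \node at (1.5,-.7){$1+a$};
\node at (1.6,1.1){$1+a+c+ac$};
\node at (-1.02,2.1){\small$1+c+ac$}; \node at (-2.1,.7){$1+c$};
\end{tikzpicture}
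\end{center}
The pictures define a canonical space $Y$ with one cell for each hieroglyph. A filtration by numbers of labels, which plays the role of the weight filtration in \cite{ITW}, gives its homotopy type (Section \ref{sec2}). The space $Y$ is not a CW complex. In Sections \ref{sec3} and \ref{sec4} we show how to deform its attaching maps, and in Section \ref{sec5} we prove the theorem.

Finally, we describe earlier work. The low-dimensional polyhedra and the Stasheff polytopes are in \cite{KS}, and were studied further by Loday \cite{Lo}. Igusa \cite{I} represented elements of $K_3$ by two-dimensional pictures; Corollary \ref{cor: K} does this in all higher degrees. Igusa and Orr \cite{IO} used pictures to construct cell structures on nilmanifolds. Brown's theorem on rewriting systems \cite{Bro} gives classifying spaces of triangular groups with essentially the right cells, but does not make the attaching maps polyhedral. We know of no earlier construction of the balls in all dimensions. We also borrow three standard ideas: the factorization of a path at its maxima, familiar from random walks \cite{Sp} and scattering diagrams \cite{Bri}; the description of the bar construction by labeled particles \cite{Mc}; and the use of Kan $\Delta$-sets of geometric objects, as in \cite{BRS}.

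\section{The picture of a hieroglyph}\label{sec1}

We construct a picture and a dual convex polytope for every hieroglyph, and we describe the faces of this polytope.

\subsection{Notation}

A \emph{root} is an ordered pair $ij$ of distinct positive integers, regarded as an arrow $i\to j$. A \emph{pattern} is a finite set $\Phi$ of roots which is a strict partial order. For roots in $\Phi$ put $jk\le il$ if $i=j$ or $ij\in\Phi$, and also $k=l$ or $kl\in\Phi$. A \emph{good list} of $\Phi$ is a total order refining $\le$. It restricts to a good list of any smaller pattern.

A \emph{system of coefficients} $A$ on $\Phi$ consists of nonempty commutative semigroups $A_\rho$, $\rho\in\Phi$, with associative and distributive products $A_{ij}\times A_{jk}\to A_{ik}$. A ring gives such a system on every pattern.

An \emph{alphabet} is a finite set $E$ of \emph{letters}, each having a root, so that these arrows form no oriented cycle. Several letters may have the same root. The \emph{shape} of $E$ is the function $w$ counting the letters with each root. We write $|w|=|E|$, and $\Phi(w)$ for the smallest pattern containing the roots of $E$. A \emph{labeling} assigns to each letter $e$ of root $\rho$ an element $a_e\in A_\rho$. A hieroglyph is a labeled alphabet in which the letters of each root are linearly ordered.

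A \emph{path} is a nonempty composable word $\gamma=e_1\cdots e_m$. It has a root, given by its endpoints, and a label $a_\gamma=a_{e_1}\cdots a_{e_m}$. Nonempty formal sums of paths form a system of coefficients $S_w$ on $\Phi(w)$. The \emph{generic} hieroglyph of shape $w$ has each letter labeled by itself. Any hieroglyph of shape $w$ is its image under a unique homomorphism of coefficients.

\begin{defn}
For shapes $v,w$ write $v\prec w$ if $v$ is supported in $\Phi(w)$ and is lexicographically smaller than $w$ for every good list of $\Phi(w)$.
\end{defn}

This is a partial order with no infinite descending chains. Deleting letters lowers a shape. So does replacing one summand of a shape by a lower one.

\subsection{Walls and the dual polytope}

Let $\gamma=e_1\cdots e_m$ be a path. Its \emph{cuts} are the numbers $t=0,\dots,m$. Let $p_t\in\RR^E$ be the indicator vector of $\{e_1,\dots,e_t\}$. We regard $\eta\in\RR^E$ as a linear function and write $\eta(\gamma)=\eta(p_m)$. A cut is \emph{$\eta$-maximal} if it maximizes $\eta(p_t)$. We call $\gamma$ \emph{$\eta$-stable} if its maximal cuts are exactly $0$ and $m$, and \emph{$\eta$-positive} if $m$ is its only maximal cut.

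\begin{defn}
The \emph{picture} of $E$ is the union over all paths of the walls
\[
D(\gamma)=\{\eta\in\RR^E\mid \eta(\gamma)=0\text{ and }\eta(p_t)\le0\text{ for all }t\}.
\]
It is the codimension one part of the normal fan of the Minkowski sum
\[
N(E)=\sum_\gamma\operatorname{conv}(p_0,\dots,p_m).
\]
\end{defn}

When $E$ is a directed path with $n$ letters, this is the semi-invariant picture of a linearly oriented quiver of type $A_n$ in \cite{ITW}.

We need coordinates on $N(E)$. Embed $\RR^E$ in a product of simplices, one for each path, by
\[
\theta\longmapsto\big(e^{\theta(p_0)}:\dots:e^{\theta(p_m)}\big)_\gamma,
\]
and let $K(E)$ be the closure of the image. This is the nonnegative part of a projective toric variety, and we use two standard facts about it \cite[Sections 4.1, 4.2]{F}.
\begin{enumerate}
\item The moment map $\mu(x)=\sum_\gamma\sum_t x_\gamma(t)p_t$ is a homeomorphism $K(E)\to N(E)$ taking $\RR^E$ to the interior.
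\item The relative interior of the face on which $\eta$ is maximal consists of the limits
\[
[\eta,\theta]=\lim_{s\to\infty}(s\eta+\theta),\qquad\theta\in\RR^E.
\]
The closed face consists of the points $[\eta+\epsilon\eta',\theta]$ with $\epsilon>0$ sufficiently small.
\end{enumerate}
The $\gamma$-coordinate of $[\eta,\theta]$ is supported on the $\eta$-maximal cuts, where it is proportional to $e^{\theta(p_t)}$.

\subsection{Faces}

Let $E$ be labeled and let $x=[\eta,\theta]$. The $\eta$-stable paths, with their roots and labels, are the letters of a new labeled alphabet $E_x$. Each of them has a \emph{height} $\theta(\gamma)$. When $A$ is a ring we also put
\[
g_x=1+\sum_{\gamma\ \eta\text{-positive}}a_\gamma E_{\operatorname{root}(\gamma)}.
\]
All of this can be read from the coordinates of $x$. At an interior point, $E_x=E$ and $g_x=1$.

\begin{lem}\label{lem: face}
Let $F$ be the closed face of $K(E)$ with $x=[\eta,\theta]$ in its relative interior, and let $\Theta=E_x$. There is a continuous injection $r_F:F\to K(\Theta)$ so that, for $y\in F$ and $z=r_F(y)$, we have $E_y=\Theta_z$ with the same labels and heights, and $g_y=g_xg_z$. If the $\eta$-stable paths are linearly independent in $\RR^E$, then $r_F$ is a homeomorphism.
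\end{lem}

\begin{proof}
The part of a path between two consecutive $\eta$-maximal cuts is stable. Conversely, the maximal cuts of a concatenation of stable paths are exactly its ends and junctions. So, the coordinate of $y$ at such a concatenation is supported on its cuts as a path in $\Theta$. Define $r_F(y)$ by these coordinates. It sends $[\eta,\theta]$ to the point $(\theta(\gamma))_{\gamma\in\Theta}$ of $\RR^\Theta$, and so maps $F$ into $K(\Theta)$.

For any path with at least two maximal cuts, the coordinate of $y$ is that of the subpath between the first and last of them. For the other paths it is constant on $F$. Thus $r_F$ is injective. If the stable paths are independent, the image contains $\RR^\Theta$, and $r_F$ is onto by compactness.

Now let $y=[\eta+\epsilon\eta',\theta']$. A cut is maximal for $\eta+\epsilon\eta'$ when it is $\eta'$-maximal among the $\eta$-maximal cuts. Therefore a path is stable at $y$ exactly when it is an $\eta'$-stable path in $\Theta$. Breaking a path at its first $\eta$-maximal cut, we see that it is positive at $y$ exactly when it is an $\eta$-positive path followed by an $\eta'$-positive path in $\Theta$, where one of the two may be empty. This factorization is unique, which gives $g_y=g_xg_z$.
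\end{proof}

\begin{lem}\label{lem: lower}
If $x$ is on the boundary of $K(E)$, the shape of $E_x$ is lower than that of $E$ in the order $\prec$.
\end{lem}

\begin{proof}
Here $\eta\ne0$. Given a good list, let $\alpha$ be the first root carrying a letter $e$ with $\eta(e)\ne0$. A single letter is stable exactly when $\eta$ vanishes on it. A longer stable path has $\eta>0$ on its last letter, whose root is strictly smaller than the root of the path. So, the root of such a path comes after $\alpha$. The two shapes agree before $\alpha$, and $E_x$ has fewer letters at $\alpha$.
\end{proof}

For a hieroglyph $\Gamma$ with alphabet $E$, let $C(\Gamma)\subset\RR^E$ be the open cone in which the letters of each root have strictly decreasing heights. Let $Q(\Gamma)$ be its closure in $K(E)$.

\begin{lem}\label{lem: ball}
The moment map identifies $Q(\Gamma)$ with the convex polytope $N(E)\cap\overline{C(\Gamma)}$. So, $Q(\Gamma)$ is a ball with interior $C(\Gamma)$.
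\end{lem}

\begin{proof}
On $\RR^E$, the map $\mu$ is the gradient of the strictly convex function $\sum_\gamma\log\sum_te^{\theta(p_t)}$. This function is invariant under exchanging two letters $e,e'$ with the same root. Hence $\mu(\theta)_e-\mu(\theta)_{e'}$ has the same sign as $\theta(e)-\theta(e')$.
\end{proof}

If $\Gamma$ is a single edge with a sequence $\sigma$ of $k$ labels, then $Q(\Gamma)$ is the simplex
\[
\Delta(\sigma)=\{\infty\ge\theta_1\ge\dots\ge\theta_k\ge-\infty\}.
\]

\begin{summ}
Section \ref{sec1} associates a ball $Q(\Gamma)$ to each hieroglyph. Each face of the polytope $K(E)$ embeds in the polytope of an alphabet of lower shape, whose letters are the stable paths.
\end{summ}

\section{The picture space $Y$}\label{sec2}

We glue the balls $Q(\Gamma)$ and determine the homotopy type of the result.

\subsection{Construction}

A \emph{particle} is a triple consisting of a root, a real height and a label. A \emph{configuration} is a finite set of particles whose roots form no oriented cycle, no two having the same root and height. A family of particles is \emph{merged} by combining those with equal root and height and adding their labels. A particle whose label is $0$ is kept.

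Let $Y_\Phi(A)$ be the set of configurations with roots in $\Phi$. Listing the particles of each root by decreasing height shows that $Y_\Phi(A)$ is the disjoint union of the cones $C(\Gamma)$ over all hieroglyphs on $\Phi$. For a labeled alphabet $E$ and $x\in K(E)$, let $c(x)$ be the configuration obtained by merging the letters of $E_x$.

\begin{prop}\label{prop: Y}
The maps $c:Q(\Gamma)\to Y_\Phi(A)$ are the characteristic maps of a cell complex, in which each cell is attached to cells of lower shape.
\end{prop}

\begin{proof}
We use induction on $\prec$. Once the cells of shape $\preceq w$ are attached, $c$ is continuous on $K(E)$ for each $E$ of shape $w$, because $K(E)$ is the union of the balls $Q(\Gamma)$ for the various orderings of its letters.

By Lemma \ref{lem: ball}, the boundary of $Q(\Gamma)$ is covered by finitely many closed sets of two kinds. The first kind are the proper faces $F$ of $K(E)$. There $c=c\circ r_F$, which is a continuous map to cells of lower shape by Lemmas \ref{lem: face} and \ref{lem: lower}.

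The second kind are the closures of the hyperplanes $\theta(e)=\theta(e')$, where $e,e'$ have the same root. Let $E'$ be obtained by replacing $e,e'$ with one letter labeled $a_e+a_{e'}$. On this closure, paths with the same image in $E'$ have the same coordinates, so the closure is $K(E')$. By distributivity, $c(x)$ and $g_x$ are the same whether they are computed in $E$ or in $E'$. Since $E'$ has lower shape, the induction applies again.
\end{proof}

\subsection{Homotopy type}

In this subsection $A$ is a ring. Let $Y(A)$ be the union of all $Y_\Phi(A)$.

\begin{thm}\label{thm: Y}
The space $Y_\Phi(A)$ is a $K(T_\Phi(A),1)$, and $Y(A)\simeq\cV(A)$.
\end{thm}

\begin{proof}
Choose a good list $\rho_1,\dots,\rho_N$ of $\Phi$. Let $G_m$ be the quotient of $T_\Phi(A)$ which remembers only the entries at $\rho_1,\dots,\rho_m$. Let $\widetilde Y_m$ be the set of pairs consisting of an element of $G_m$ and a configuration on these roots. For $g\in G_m$ define
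\[
K(E)\to\widetilde Y_m,\qquad x\mapsto(gg_x,c(x)),
\]
where particles with later roots are discarded. A path with root among $\rho_1,\dots,\rho_m$ uses only letters with such roots. So, this map factors through the polytope of the subalphabet of those letters. Using $g_y=g_xg_z$, the proof of Proposition \ref{prop: Y} shows that $\widetilde Y_m$ is a cell complex. Its cells are the pairs $(g,\Gamma)$ with $\Gamma$ a hieroglyph on $\rho_1,\dots,\rho_m$.

The space $\widetilde Y_0$ is a point. The group $T_\Phi(A)$ freely permutes the cells of $\widetilde Y_N$, with quotient $Y_\Phi(A)$. It therefore suffices, for the first statement, to show that each projection $\widetilde Y_m\to\widetilde Y_{m-1}$ is a homotopy equivalence.

Put $\rho=\rho_m$. Let $\cE$ be the space $\widetilde Y_1$ for the pattern $\{\rho\}$. Its simplices are all tuples $(b_0,\dots,b_k)$ of elements of $A$, with faces given by deleting an entry. So, $\cE$ is contractible.

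Write a hieroglyph on $\rho_1,\dots,\rho_m$ as $\Gamma=\Gamma_0+\sigma$, where $\sigma$ is the possibly empty sequence on $\rho$. A path of length at least two which uses a letter of $\sigma$ has a later root. Hence the characteristic map of $(g,\Gamma)$ factors through the quotient map $Q(\Gamma)\to Q(\Gamma_0)\times\Delta(\sigma)$, which is a homeomorphism of interiors. Also, $x_\rho(A)$ is central in $G_m$ with quotient $G_{m-1}$.

For each cell $(\bar g,\Gamma_0)$ of $\widetilde Y_{m-1}$, choose a lift $g\in G_m$ of $\bar g$. The cells lying over it then combine into a single map
\[
Q(\Gamma_0)\times\cE\to\widetilde Y_m,\qquad
(x,(b,p))\mapsto\big(gg_x\,x_\rho(b),\ c(x)\text{ merged with }p\big).
\]
It is a bijection from $C(\Gamma_0)\times\cE$ to the preimage of the open cell, and it sends $\partial Q(\Gamma_0)\times\cE$ to the preimage of the lower cells. Thus $\widetilde Y_m$ is built from the pieces $Q(\Gamma_0)\times\cE$ in the same way that $\widetilde Y_{m-1}$ is built from the $Q(\Gamma_0)$. Since $\cE$ is contractible, the gluing lemma and induction on shapes show that the projection is an equivalence.

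For the second statement write $\widetilde Y_\Phi=\widetilde Y_N$. The equivalences
\[
Y_\Phi(A)\longleftarrow\big(\widetilde Y_\Phi\times ET_\Phi(A)\big)/T_\Phi(A)\longrightarrow BT_\Phi(A)
\]
are natural for inclusions of patterns. Each cell of $Y(A)$ or of $\cV(A)$ belongs to a smallest pattern. So, both unions are the homotopy colimits of their diagrams, and they are homotopy equivalent.
\end{proof}

\subsection{Examples}

A \emph{rooted forest} is an alphabet in which no two letters end at the same vertex, or one in which no two letters start at the same vertex.

\begin{prop}\label{prop: forest}
Let $E$ be a rooted forest. Then $c$ maps each face of $K(E)$ by a homeomorphism onto the ball of a rooted forest, followed by the characteristic map of that ball. If $E$ is a directed path, $N(E)$ is the Stasheff polytope of dimension $|E|$.
\end{prop}

\begin{proof}
No proper initial or final segment of a stable path is stable. If no two letters end at the same vertex, the paths ending at a given vertex are nested, so at most one of them is stable. Thus the stable paths form a rooted forest. They are linearly independent because their last letters are distinct and each is the latest letter of its path. Now apply Lemma \ref{lem: face}. The other case is symmetric.

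For a directed path with $d$ letters, $N(E)$ is a translate of $\sum_{i<j}\operatorname{conv}(q_i,\dots,q_j)$, where $q_0,\dots,q_d$ are affinely independent. This is the associahedron \cite[Section 8.2]{P}.
\end{proof}

\begin{eg}\label{eg: three}
Let $\Gamma$ have the sequence $(a,b)$ on $i\to j$ and the label $c$ on $j\to k$. The facet normals $(\eta_a,\eta_b,\eta_c)$ of $N(E)$ with $\eta_a\ge\eta_b$, and their stable paths, are as follows.
\[
\begin{array}{c|c|c|c|c}
(1,0,0)&(0,-1,0)&(0,-1,1)&(0,0,\pm1)&(-1,-1,1)\\ \hline
b,\ c&a,\ c&a,\ bc&a,\ b&ac,\ bc
\end{array}
\]
The first three facets lie in $Q(\Gamma)$. They are two pentagons and a square. The other three are squares, which the hyperplane $\theta_a=\theta_b$ cuts into triangles. The hyperplane itself contributes the pentagon with labels $a+b$ and $c$. By Lemma \ref{lem: face}, each of these seven facets of $Q(\Gamma)$ is a copy of the ball of a hieroglyph of weight two. The hieroglyph with one label followed by two is treated in the same way.
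\end{eg}

\begin{eg}\label{eg: cross}
Let $a,b$ be edges into a vertex and let $c,d$ be edges out of it, with four different other endpoints. For $\eta=(-1,-1,1,1)$ the stable paths are $ac,ad,bc,bd$. They satisfy one linear relation, so the facet is a rhombic dodecahedron. It maps into the interior of a $4$-cube of $Y$. Thus $Y$ is not a CW complex. The facet can be pushed to either side of the cube, and so replaced by four $3$-cubes in two ways.
\end{eg}

\begin{summ}
In Section \ref{sec2} we built a canonical complex with the cells and the homotopy type required by the conjecture. Some of its attaching maps are not yet polyhedral.
\end{summ}

\section{Changing the attaching maps}\label{sec3}

We need to deform attaching maps without losing the product structure or the independence of the labels.

\subsection{Cell systems}

A letter is \emph{inert} if it lies on no path of length at least two. The other letters form the \emph{core}. A nonempty shape is \emph{prime} if it is connected and has no inert letters. Every hieroglyph is uniquely a sum
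\[
\Gamma=\Gamma_1+\dots+\Gamma_r+\sigma_1+\dots+\sigma_s
\]
of primes with disjoint vertex sets and sequences of inert letters on distinct roots.

Suppose that a ball $Q_w$ of dimension $|w|$ is given for each prime shape $w$. Put
\[
Q(\Gamma)=\prod Q_{w_i}\times\prod\Delta(\sigma_j),
\]
where $w_i$ is the shape of $\Gamma_i$. Let $X_\Phi(A)$ be the disjoint union of the interiors of these balls. A point consists of labeled points in some prime balls, together with particles on inert roots. Homomorphisms of coefficients act on points by relabeling.

We can \emph{superpose} two points with disjoint vertex sets. We can also superpose a point with particles on a root which is not composable with any of its roots, merging if necessary. Superposition is associative and commutative, and it commutes with relabeling.

\begin{defn}
A \emph{cell system} consists of the balls $Q_w$ and maps $\alpha_w:\partial Q_w\to X_{\Phi(w)}(S_w)$ for all primes $w$. The \emph{characteristic map} $\chi_\Gamma:Q(\Gamma)\to X_\Phi(A)$ is obtained by applying $\alpha_{w_i}$ to those factors which lie on the boundary, relabeling, discarding particles at height $\pm\infty$, and superposing.
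\end{defn}

Besides $\prec$ we use a second order. Write $v\lhd w$ if $v$ is supported in $\Phi(w)$ and
\[
(|\operatorname{core}v|,|v|)<(|\operatorname{core}w|,|w|)
\]
lexicographically. Let $<$ denote either order. In both, a shape is lowered by deleting letters or by replacing a prime summand with a lower shape.

A cell system is \emph{triangular} for $<$ if each $\alpha_w$ is a continuous map to the complex $X_{<w}(S_w)$ of cells of lower shape. This condition is recursive, and it makes every $X_\Phi(A)$ a cell complex. Indeed, the only point to check inductively is that superposition is continuous on products of closed cells. For disjoint vertex sets, such a product is itself a cell. For two sequences $\tau,\sigma$ on the same inert root, the relative order of the particles cuts $Q(\Gamma_0)\times\Delta(\tau)\times\Delta(\sigma)$ into the balls $Q(\Gamma_0)\times\Delta(\upsilon)$, where $\upsilon$ runs over the shuffles of $\tau$ and $\sigma$. On each of these, superposition is the characteristic map.

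Every path in a hieroglyph lies in one prime summand or is a single inert letter. Therefore $Y$ is a cell system. It is triangular for $\prec$ by Proposition \ref{prop: Y}.

\subsection{Replacement}

\begin{lem}\label{lem: replace}
Let $X$ be a cell system which is triangular for $<$. We can construct another one, $X'$, by recursion on primes, as follows. At stage $w$ a homotopy equivalence
\[
\varphi:X'_{<w}(S_w)\to X_{<w}(S_w)
\]
has been defined, and $\alpha'_w$ may be taken to be any map into $X'_{<w}(S_w)$ with $\varphi\alpha'_w\simeq\alpha_w$. The result has homotopy equivalences $X'_\Phi(A)\to X_\Phi(A)$ which commute with inclusions of patterns.

If a set of primes has attaching maps involving only primes from that set, these may be left unchanged.
\end{lem}

\begin{proof}
Define $\varphi$ on the generic cell of shape $w$ by the chosen homotopy on an outer collar and by the old characteristic map on the inner ball. On unchanged cells take the identity. Extend $\varphi$ to all cells by relabeling and superposition. It then commutes with both operations, and is therefore continuous.

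For a prime $\Gamma$ of shape $w$, shrinking the collar shows that $\varphi\chi'_\Gamma$ is homotopic to $\chi_\Gamma$ as a map of pairs $(Q(\Gamma),\partial Q(\Gamma))\to(X_{\le w},X_{<w})$. Superposing these homotopies gives the same statement for every $\Gamma$. By the gluing lemma and induction, $\varphi$ is a homotopy equivalence on the subcomplex given by any downward closed set of shapes, for any coefficients. This provides the equivalence needed at the next stage, and also the final statement.
\end{proof}

\begin{summ}
Section \ref{sec3} shows that the attaching maps of the generic prime cells can be changed freely within their homotopy classes.
\end{summ}

\section{Polyhedral attaching maps}\label{sec4}

We show that each of these homotopy classes contains a sphere composed of hieroglyph cells. For standard facts about PL balls we refer to \cite{RS2}.

\subsection{Tiled maps and collars}

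Give the simplices $\Delta(\sigma)$ their linear structure by identifying $[-\infty,\infty]$ with an interval, and suppose that the prime balls under consideration have PL structures.

\begin{defn}
A map $f$ from a compact polyhedron $L$ to a cell system is \emph{tiled} if $L$ has a finite regular decomposition into PL cells, on each of which $f$ is a PL homeomorphism onto some $Q(\Gamma)$ followed by $\chi_\Gamma$. The cell $\Gamma$ is \emph{polyhedral} if $\chi_\Gamma$ is tiled.
\end{defn}

\begin{lem}\label{lem: recognize}
Suppose that $L$ is partitioned into the interiors of finitely many PL balls, on each of which $f$ is the characteristic map of a polyhedral cell, up to PL homeomorphism. Then these balls form a tiling. Their interiors are the connected components of the preimages of the open cells.
\end{lem}

\begin{proof}
The boundary of a polyhedral cell maps to cells of smaller dimension. So, each piece of the partition is closed in the preimage of its open cell, and is a component of that preimage. An open tile in the boundary of a piece is connected and maps bijectively onto an open cell. It is therefore one of the pieces.
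\end{proof}

In particular, a tiling and the identifications of its tiles are determined by the map. Tilings which meet in common subcomplexes can thus be glued.

\begin{lem}\label{lem: collar}
Consider a set of primes whose attaching maps are tiled by cells having all their primes in that set. Then:
\begin{enumerate}
\item Every cell with primes in the set is polyhedral.
\item Let $f$ be tiled by such cells, and let $\rho$ be a root which is not composable with any root occurring in $f$. Superposing one particle of root $\rho$, fixed label and variable height gives a tiled map on $L\times[-\infty,\infty]$ which restricts to $f$ at $-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), partition $\partial Q(\Gamma)$ first into products of open tiles of the factors, and then by the relative order of particles with the same root. The closure of each piece is a product of prime balls and simplices. It is mapped by the characteristic map of a hieroglyph of smaller weight. Now use induction on the weight and Lemma \ref{lem: recognize}. The same partition proves (2).
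\end{proof}

\subsection{Straightening}

Recall that a $\Delta$-set has face maps but no degeneracies, and is \emph{Kan} if every horn has a filler. We use the following theorem of Rourke and Sanderson \cite[Theorem 5.3]{RS1}: a continuous map from a $\Delta$-set to a Kan $\Delta$-set, which is a $\Delta$-map on a subcomplex, is homotopic relative to that subcomplex to a $\Delta$-map.

\begin{thm}\label{thm: straighten}
Let $Z$ be a complex of polyhedral cells in which every tiled map $L\to Z$ extends to a tiled map $L\times I\to Z$, with $L\times0$ as a subcomplex. Then:
\begin{enumerate}
\item Every map $S^n\to Z$ is homotopic to a tiled map.
\item Every null-homotopic tiled map on a PL sphere extends to a tiled map on a PL ball.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cS$ be the $\Delta$-set whose $m$-simplices are the tiled maps $\Delta^m\to Z$ for which every face of $\Delta^m$ is a subcomplex. Evaluation gives a map $\varepsilon:|\cS|\to Z$. A horn in $\cS$ is a tiled map on a PL ball $\Lambda$. Extend it over $\Lambda\times I$, and identify $\Lambda\times I$ with $\Delta^m$ by a PL homeomorphism which is the identity on $\Lambda$. This fills the horn. So, $\cS$ is Kan.

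Triangulate the cells of $Z$ inductively, each as the cone on its boundary, with the cone point as last vertex. This makes $Z$ a $\Delta$-set. By induction on dimension we construct, for each cell $Q=Q(\Gamma)$, a tiled map $H_\Gamma:Q\times I\to Z$ with three properties:
\begin{itemize}
\item $Q\times0$ is a tile, mapped by $\chi_\Gamma$;
\item for each boundary tile $Q'=Q(\Gamma')$, the product $Q'\times I$ is a subcomplex, mapped by $H_{\Gamma'}$;
\item each simplex of $Q\times1$ is a subcomplex.
\end{itemize}
For a vertex, the hypothesis on $Z$ gives such a map. For $\dim Q>0$, the earlier maps define $H_\Gamma$ on $Q\times0\cup\partial Q\times I$, and give a $\Delta$-map $\partial Q\times1\to\cS$. Choose a top-dimensional simplex $\tau$ of $Q\times1$. The complement of its interior in $Q\times1$ retracts onto $\partial Q\times1$. By the theorem quoted above, the $\Delta$-map extends over this complement.

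We now have a tiled map on
\[
B=\partial(Q\times I)\setminus\operatorname{int}\tau.
\]
This is a PL ball, being the complement of the interior of a PL ball in a PL sphere of the same dimension. Extend the map over $B\times I$, and identify $B\times I$ with $Q\times I$ by a PL homeomorphism which is the identity on $B$. Then $\tau$ is a subcomplex too, and $H_\Gamma$ has the required properties.

The top ends of the $H_\Gamma$ define a $\Delta$-map $s:Z\to\cS$, and the $H_\Gamma$ form a homotopy from the identity to $\varepsilon s$.

For (1), let $f:S^n=\partial\Delta^{n+1}\to Z$. Then $sf$ is homotopic to a $\Delta$-map $f'$. The map $\varepsilon f'$ is tiled, and $\varepsilon f'\simeq\varepsilon sf\simeq f$.

For (2), let $f:\Sigma\to Z$ be tiled and null-homotopic, and pull back the triangulation to $\Sigma$. The $\Delta$-map $sf$ extends continuously over the cone on $\Sigma$, and hence extends as a $\Delta$-map. This gives a tiled ball bounded by $\varepsilon sf$. Attach to it the tiled cylinder $\Sigma\times I$ given by the maps $H_\Gamma$.
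\end{proof}

\begin{summ}
In Section \ref{sec4} we showed that an inert root provides collars, and that collars allow every map from a sphere to be tiled.
\end{summ}

\section{The polyhedral complex $X(A)$}\label{sec5}

\subsection{Proof of the Main Theorem}

Let $\cK$ consist of the prime rooted forests and the two shapes of Example \ref{eg: three}. It contains all primes of weight at most three. By Proposition \ref{prop: forest} and Example \ref{eg: three}, their attaching maps in $Y$ involve only primes in $\cK$, and send each face of a convex polytope to a cell by a characteristic map.

Inductively, transport the PL structures of these cells to the faces. The boundary becomes a complex of PL balls with the face poset of the boundary of a convex polytope, so it is a PL sphere. Give the ball the PL structure of the cone on this sphere. Then the attaching maps of $\cK$ are tiled. We keep them unchanged while applying Lemma \ref{lem: replace} twice.

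\emph{Step 1.} Apply the lemma to $Y$ with the order $\prec$. We construct a system $Y'$ in which $\alpha'_w$ maps to cells of dimension less than $|w|$. If this holds for the primes below $w$, it holds for all cells below $w$, because superposition adds weights or lowers their sum. So, $Y'_{\prec w}(S_w)$ is a CW complex, and cellular approximation provides $\alpha'_w$.

The cells met by $\alpha'_w$ have cores of weight less than $|w|$. Therefore $Y'$ is also triangular for $\lhd$.

\emph{Step 2.} Apply the lemma to $Y'$ with the order $\lhd$. We construct a system $X$ in which all attaching maps are tiled. At stage $w$ put $Z=X_{\lhd w}(S_w)$. It consists of all hieroglyphs on $\Phi(w)$ whose cores have weight less than $|w|$. Its cells are polyhedral by induction and Lemma \ref{lem: collar}(1).

Choose a root $\rho\in\Phi(w)$ going from a minimal vertex to a maximal vertex. It is not composable with any root of $\Phi(w)$. Superposing a particle of root $\rho$ does not change the core, and so preserves $Z$. By Lemma \ref{lem: collar}(2), the complex $Z$ satisfies the hypothesis of Theorem \ref{thm: straighten}. Hence the required homotopy class of maps $S^{|w|-1}\to Z$ contains a tiled map. Take this as the attaching map, and give $Q_w$ the PL structure of the cone on its boundary.

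Let $P(\Gamma)$ be the ball of $\Gamma$ in the system $X$. It is a polyhedral ball by Lemma \ref{lem: collar}(1), and (a) is clear. Its tiling is obtained by relabeling a tiling with coefficients in $S_w$, which gives (b). For hieroglyphs with disjoint vertex sets no particles are merged between the two factors, so the tiles of the product are the products of tiles. This is (c). Part (f) holds because the cells in $\cK$ were kept.

The two steps give equivalences $X_\Phi(A)\to Y_\Phi(A)$ which commute with inclusions of patterns. Part (d) and the equivalence $X(A)\simeq\cV(A)$ now follow from Theorem \ref{thm: Y}. Finally, Suslin \cite{Su} proved that $\cV(A)$ is the homotopy fiber of $BGL(A)\to BGL(A)^+$. Its fundamental group is $St(A)$, and $\pi_n\cV(A)=K_{n+1}(A)$ for $n\ge2$. This completes the proof of (e). \qed

\subsection{Pictures for higher $K$-groups}

The $2$-skeleton of $X(A)$ is the presentation complex of the Steinberg relations. A tiled $2$-sphere is therefore dual to a picture for $St(A)$ of the kind used in \cite{I}. The same description holds in every degree.

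\begin{cor}\label{cor: K}
Let $n\ge2$. Every element of $K_{n+1}(A)=\pi_nX(A)$ is represented, up to free homotopy, by an $n$-sphere tiled by the balls $P(\Gamma)$. A tiled sphere represents zero if and only if it bounds a tiled $(n+1)$-ball.
\end{cor}

\begin{proof}
A tiled map involves finitely many vertices. A root joining two new vertices gives it a collar by Lemma \ref{lem: collar}(2). So, Theorem \ref{thm: straighten} applies to $Z=X(A)$.
\end{proof}

It remains open whether all the balls $P(\Gamma)$ can be chosen to be convex polytopes with subdivided faces, and whether their faces can be given by a closed formula.

\begin{summ}
Section \ref{sec5} deforms the picture space into a complex of polyhedral balls, one for each hieroglyph, with the homotopy types predicted by Kapranov and Saito.
\end{summ}

\end{document}
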